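\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{superideal_theorem}{Superideal Simplex and Cube Theorems}
\newtheorem*{graph_theorem}{Graph Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\E{\mathbb E}

\begin{document}

\title{Coxeter subgroups of random groups by matching marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Calegari's theorem that a random group, in the few
relators model or at any density below a half, has quasiconvex subgroups
commensurable with superideal simplex and cube groups of any given dimension.
A lemma on distributions with prescribed marginals replaces the gluing moves of
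the original argument. The proof applies equally to Coxeter groups defined by
any finite connected graph.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Calegari--Walker \cite{CWa} found quasiconvex surface subgroups in random groups
at every density below $1/2$, and Calegari--Wilton \cite{CWi} found hyperbolic
3-manifold groups there. Calegari \cite{C} extended both results to all
dimensions, by virtually embedding two families of hyperbolic reflection groups.
This paper gives a simpler proof of his theorems.

\medskip

The groups in question, $\Delta(m,d)$ and $\square(m,d)$, are the symmetry
groups of the tilings of hyperbolic $d$-space by regular superideal simplices
and cubes with dihedral angle $2\pi/m$. We only use that they are Coxeter groups
on generators $t_0,\dots,t_d$, whose diagrams are paths with edge labels
$$m,3,\dots,3,3\qquad\text{and}\qquad m,3,\dots,3,4$$
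respectively.

The task is to glue copies of one relator $r$ into a finite 2-complex of
prescribed local type. The short subwords of $r$ are only approximately
equidistributed, so a direct matching leaves a remainder. In \cite{C} this is
absorbed by covering, elimination, rolling and tearing moves, together with
separate hypercube and lens gluings for the two families. Further adjustments
deal with the size of the faces, the holonomy, the length of $r$ and the number
of generators. Injectivity rests on a bead decomposition and on arguments in
\cite{CWa,CWi}.

We avoid these constructions by three observations.
\begin{enumerate}
\item For even $m$, both groups are commensurable with Coxeter groups defined by
a graph. Their finite index subgroups come from finite sets with involutions, so
there is only one case and no holonomy.
\item Nearly uniform distributions which agree on their overlaps are exactly the
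marginals of a single distribution. After clearing denominators, all pieces
match and nothing is left over.
\item If pieces with equal labels are matched at random, the complex contains no
accidental long subwords of $r$.
\end{enumerate}
The theorems are stated in \S~\ref{section:statement} and proved in
\S~\ref{section:spine} and \S~\ref{section:construction}. Beyond textbook facts,
we quote only Ollivier's isoperimetric inequality for random groups.

\medskip

The overall plan, to build a thin and convex spine from one relator and then add
the others, is that of \cite{CWa,CWi,C}. Our necklaces descend from the strings
of beachballs in \cite{C}, where separability in free groups is also used.
Without its legality constraint, Lemma~\ref{lemma:extension} is known: the
signed solution goes back to Kellerer \cite{K}, and for positivity near a
product measure see Gladkov--Kolesnikov--Zimin \cite{GKZ}. The count in
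\S~\ref{subsection:conclusion} is Ollivier's method \cite{O2}, which was adapted
to thin subcomplexes in \cite{CWa}; see also Frost \cite{F}. One thing is lost:
our complexes have polynomially many faces, whereas those of \cite{CWi} have
boundedly many.

\section{Statements of the main theorems}\label{section:statement}

Fix $k\ge2$ and $0<D<1/2$, and let
$$G:=\langle x_1,\dots,x_k\;|\;r_1,\dots,r_\ell\rangle,\qquad
1\le\ell\le(2k-1)^{Dn},$$
where the $r_i$ are independent, uniformly random, cyclically reduced words of
length $n$. This includes the density model and the few relators model. An event
has \emph{overwhelming probability} if its probability tends to $1$ as
$n\to\infty$. No divisibility condition is imposed on $n$.

\begin{superideal_theorem}[Calegari]
For every $d\ge2$, with overwhelming probability, $G$ has quasiconvex subgroups
isomorphic to finite index subgroups of $\Delta(m,d)$ and of $\square(m',d)$,
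for some $m,m'\ge7$.
\end{superideal_theorem}

For a finite simplicial graph $\Gamma$ with vertices $1,\dots,|\Gamma|$, put
$$W(\Gamma,q):=\langle s_1,\dots,s_{|\Gamma|}\;|\;s_i^2,\ (s_is_j)^q
\text{ for each edge $ij$ of }\Gamma\rangle.$$
We prove the following more general statement.

\begin{graph_theorem}
Let $\Gamma$ be connected, with at least one edge. With overwhelming
probability, $G$ has a quasiconvex subgroup isomorphic to a finite index
subgroup of $W(\Gamma,q)$, for some $q$ of order $n$.
\end{graph_theorem}

\begin{example}
Let $\Gamma$ be the 1-skeleton of the regular $d$-dimensional simplex or
cross-polytope. The symmetry group $H$ of the polytope has standard generators
$t_1,\dots,t_d$, where $\langle t_2,\dots,t_d\rangle$ is the stabilizer of a
vertex $v$, and $t_1v$ is adjacent to $v$. Since $H$ is transitive on vertices
and on edges, $W(\Gamma,q)\rtimes H$ is obtained from $H$ by adjoining an
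involution $t_0=s_v$ which commutes with $t_2,\dots,t_d$ and satisfies
$(t_0\cdot t_1t_0t_1)^q=1$. This is the Coxeter presentation of $\Delta(2q,d)$
or $\square(2q,d)$. So the Graph Theorem implies both of Calegari's theorems.
\end{example}

\section{Spines}\label{section:spine}

\subsection{Graphs and 2-complexes}

Let $X$ be the rose on $x_1,\dots,x_k$. We view $r:=r_1$ as a circle immersed in
$X$. Its $n$ edges are the \emph{positions} of $r$. An \emph{occurrence} is a
reduced path of length at most $n$ in this circle, running in either direction.

\begin{definition}
A \emph{spine} is a finite connected graph $\Sigma$ immersed in $X$, with a set
of letter-preserving maps $r\to\Sigma$ called \emph{faces}. Attaching a disk
along each face gives a 2-complex $Z$ and a homomorphism $\pi_1(Z)\to G$.

The spine is \emph{$\eta$-thin} if for every $t$ it has at most $e^{\eta(n+t)}$
reduced paths of length $t$. It is \emph{convex} if, whenever a path in $\Sigma$
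reads the same word as an occurrence of length at least $n^{3/4}$, some face
maps that occurrence onto the path.
\end{definition}

The Graph Theorem is the combination of two propositions.

\begin{proposition}\label{proposition:existence}
For every $\Gamma$ as above and every $\eta>0$, with overwhelming probability
there is a convex $\eta$-thin spine for which $\pi_1(Z)$ is isomorphic to a
finite index subgroup of $W(\Gamma,q)$, with $q$ of order $n$.
\end{proposition}

\begin{proposition}\label{proposition:injective}
There is $\eta=\eta(D)>0$ with the following property. If $\Sigma$ is a convex
$\eta$-thin spine chosen as a function of $r$ alone, then with overwhelming
probability $\pi_1(Z)\to G$ is injective with quasiconvex image.
\end{proposition}

\subsection{Coincidences}

\begin{lemma}\label{lemma:coincidence}
Fix $t$ positions in a random cyclically reduced word.
\begin{enumerate}
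\item The probability that each carries a letter prescribed as a function of the
earlier letters is at most $2(2k-1)^{-t}$.
\item The probability that each carries the same letter, up to a prescribed
sign, as some other prescribed position is at most $2\cdot3^{-t/2}$.
\end{enumerate}
In particular, with overwhelming probability, distinct occurrences of length at
least $n^{3/4}$ read distinct words.
\end{lemma}

\begin{proof}
In a random reduced word, each letter takes any given value with conditional
probability at most $1/(2k-1)$. At least half of the reduced words are
cyclically reduced, so (1) follows. The conditions in (2) link positions into
classes of size at least $2$, and the first letter in a class determines the
rest. So (1) applies to at least $t/2$ positions.

If distinct occurrences read the same word, their corresponding positions are
distinct, as no letter is its own inverse. Apply (2) to each of the $O(n^2)$
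pairs of occurrences of length $\lceil n^{3/4}\rceil$.
\end{proof}

\subsection{Labels}

Fix integers $h\ge1$ and $\lambda\ge4h$. A \emph{label} is a reduced word of
length $\lambda$ or $\lambda+1$. Its \emph{prefix} is its first $h$ letters, and
its \emph{core} is what remains after deleting $h$ letters from each end. A
\emph{labeling} of a graph assigns labels to oriented edges, with opposite
orientations receiving inverse labels. It is \emph{legal} if the edges leaving
any vertex have distinct prefixes.

The \emph{word} of a path is the reduced product of its labels. If the labeling
is legal and the path is reduced, its word starts with the prefix of the first
edge, and no letter of a core cancels.

To \emph{fold} a legally labeled graph, subdivide each edge so that it spells
its label, and identify common initial segments at each vertex. The prefixes at
a vertex become a tree, and the cores are untouched. Thus folding is a homotopy
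equivalence, and the result immerses in $X$.

\section{Constructing spines}\label{section:construction}

The graph $\Gamma$ will determine a finite graph $B$. We then take $h$ large in
terms of $\Gamma$, next $\lambda$ large in terms of $\Gamma$, $h$ and $\eta$,
and finally let $n\to\infty$. Let $\epsilon$ be the reciprocal of the number of
possible prefixes. The constants implied by $O(\epsilon)$ depend only on
$\Gamma$.

\subsection{Extending distributions}

Let $H$ be a graph without loops, of size bounded in terms of $\Gamma$. Call a
probability distribution on its labelings \emph{flat} if
\begin{itemize}
\item its density with respect to the uniform distribution is $1+O(\epsilon)$ at
legal labelings and $0$ at illegal ones; and
\item its values are rational, with a common denominator of size $n^{O(1)}$.
\end{itemize}
Two independent uniform labels share a prefix with probability $\epsilon$. Hence
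a uniformly random extension of a legal labeling of a subgraph is legal with
probability $1-O(\epsilon)$. In particular, marginals of flat distributions are
flat.

\begin{lemma}\label{lemma:extension}
Suppose flat distributions on subgraphs $H_i$ of $H$ agree on all the
intersections $H_i\cap H_j$. Then they are marginals of one flat distribution on
$H$.
\end{lemma}

\begin{proof}
Let $\E_i$ denote averaging over the labels outside $H_i$. Consider the tuples
$f=(f_i)$, where $f_i$ is a function on labelings of $H_i$ vanishing at the
illegal ones, and $\E_jf_i=\E_if_j$ for all $i,j$. These form a vector space
$V$, which we give the supremum norm. For a nonempty set $I$ of indices, let
$f_I$ be the average of $f_i$ over the labels outside $\bigcap_{j\in I}H_j$;
this is the same for all $i\in I$. Put
$$Pf:=\sum_{I\ne\emptyset}(-1)^{|I|+1}f_I.$$
Since $\E_if_I=f_{I\cup\{i\}}$, all terms of $\E_iPf$ but one cancel in pairs,
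and $\E_iPf=f_i$.

Let $\chi$ be the indicator of the legal labelings of $H$, and define $T:V\to V$
by $(Tf)_i=\E_i(\chi Pf)$. At an illegal labeling of $H_i$, both $f_i$ and
$(Tf)_i$ vanish. At a legal one, they differ by
$\E_i((1-\chi)Pf)=O(\epsilon)\|f\|$. So $T=1+O(\epsilon)$ is invertible, and
$\chi PT^{-1}f$ has marginals $f_i$.

Take for $f$ the given densities. At a legal labeling each $f_I$ is
$1+O(\epsilon)$, and therefore so are $Pf$ and $PT^{-1}f$. Finally,
$\chi PT^{-1}$ is a rational linear map independent of $n$, which bounds the
denominators.
\end{proof}

\subsection{The block}

We call the vertices of $\Gamma$ \emph{colors}. Put $a_i=100^i$. Choose a prime
$p$ so large that no nontrivial integer combination of the $a_i$, with
coefficients at most $10$ in absolute value, vanishes mod $p$.

Let $B_0$ have vertex set $\Z/p$, with an edge of color $i$ joining $x$ to
$2a_i-x$ whenever $x\ne a_i$. Each vertex meets one edge of each color, except
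that $a_i$ misses color $i$. We call $a_i$, and its lifts to any cover, a
\emph{port} of color $i$.

If $ij$ is an edge of $\Gamma$, the two corresponding reflections of $\Z/p$
compose to a nontrivial translation. So the edges of colors $i$ and $j$ form a
path from $a_i$ to $a_j$ through all $p$ vertices. We call this path, and its
lifts, a \emph{chord}. Every edge lies on a chord, and two adjacent edges lie
together on at most one.

A nontrivial reduced path between ports has length at least $5$. Indeed, a path
from $a_i$ to $a_l$ with colors $j_1,\dots,j_t$ gives a relation
$$a_i-2a_{j_1}+2a_{j_2}-\dots\pm2a_{j_t}\mp a_l\equiv0\pmod p$$
in which consecutive indices differ. If $t\le4$, the term with index
$j_{\lceil t/2\rceil}$ cannot cancel: the only terms of the opposite sign are
its neighbors and, when $t=4$, the last term, whose coefficient is too small.

The \emph{star} and the \emph{ball} of a port are the unions of the paths from
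it of length $1$ and $2$ respectively. We have shown that in any cover of $B_0$
the balls are disjoint trees.

Take disjoint copies of the chords and balls of $B_0$, and glue the two edges at
each end of each chord to the corresponding edges of a ball. The result $S_0$ is
a subdivision of $\Gamma$ with some extra edges attached, and it immerses in
$B_0$. An \emph{elevation} of $S_0$ to a cover of $B_0$ is a component of its
pullback. Each chord and each ball of the cover belongs to exactly one
elevation.

\begin{lemma}\label{lemma:cover}
There is a finite cover $B_1\to B_0$ in which every elevation of $S_0$ is
embedded, and contains each reduced path of length at most $2p$ whose endpoints
it contains.
\end{lemma}

\begin{proof}
This is Stallings' proof of Marshall Hall's theorem \cite{S}. Take the
$2p$-neighborhood of $S_0$ in the cover of $B_0$ corresponding to $\pi_1(S_0)$;
it is $S_0$ with trees attached. Add vertices until all fibers over $B_0$ have
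equal size, and extend the partial bijection over each edge to a bijection. The
component containing $S_0$ is a finite cover in which $S_0$ has the stated
properties. Let $B_1$ be a connected finite regular cover of $B_0$ factoring
through it. One elevation inherits the properties, and the deck group permutes
the elevations transitively.
\end{proof}

At each port of $B_1$, attach a second copy of its ball, glued to the first
along the star. The two copies form a tree called a \emph{junction}, and the
involution exchanging them is its \emph{flip}. The enlarged graph is the
\emph{block} $B$. A \emph{wall} is an elevation of $S_0$ in which each of its
balls has been enlarged to a junction. Every edge of $B$ lies in a wall.

Delete the first and last edges of a chord, and prolong what is left at each end
by the flip of its terminal edge. This path of $p-1$ edges is a \emph{strand}.
The strands of a wall are disjoint. Each meets the junction at either end in a
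flip-invariant path of two edges, called a \emph{crossing}. Any two adjacent
edges of a wall lie in a common strand or junction.

Finally, a \emph{passage} of the junction at $x$ is a maximal subpath of a chord
inside the ball of $x$ which does not end at $x$, or the flip of such a path.

\begin{lemma}\label{lemma:overlap}
Let $S\ne S'$ be walls. A component of $S\cap S'$ containing an edge is either a
single edge on a strand of each wall, or a passage of one wall lying in a strand
of the other. Distinct components are more than $2p$ apart in either wall.
\end{lemma}

\begin{proof}
The intersection lies in $B_1$. Call a vertex \emph{central} for a wall if it is
in the star of one of that wall's junctions. Two edges of $S\cap S'$ cannot meet
at a vertex which is central for neither wall, since they would lie together on
a chord of $S$ and on a chord of $S'$. So a component without central vertices
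is a single edge, and it lies on a strand of each wall.

Suppose instead that the component contains a vertex central for $S$. The ball
containing this vertex misses the balls of $S'$. So the vertex lies on a passage
contained in a strand of $S'$, along which $S'$ has valence $2$. The ends of
this passage are central for neither wall, so it is the whole component. The
last assertion follows from Lemma~\ref{lemma:cover}.
\end{proof}

\subsection{Cutting the relator}

\begin{lemma}\label{lemma:cut}
There is an integer $M\equiv1\pmod{|\Gamma|!}$ of order $n$ such that the
following holds with overwhelming probability. A circle $R$ with $L:=2M(p-3)$
edges has a legal labeling whose cyclically reduced word is $r$, and for each
$t<p$ the distribution $\mu_t$ of the labels on a uniformly random directed path
of $t$ edges in $R$ is flat. The positions in $r$ occupied by the cores do not
depend on $r$.
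\end{lemma}

\begin{proof}
In a legally labeled path, write the $i$th label as $b_{i-1}^{-1}u_ib_i$, where
the \emph{tooth} $b_i$ is the part that cancels against the next label. The
\emph{shape} records the lengths of the labels and teeth. If the labeling is
uniform among legal ones, so is its restriction to any subpath, and these
lengths are independent, with distributions not depending on $i$. Given the
shape, $u_1u_2\cdots$ is a uniformly random reduced word, from which the teeth
branch off independently and uniformly.

Choose $M$ so that $L$ times the mean of $|u_i|$ is $n+O(1)$. By the law of
large numbers there is a cyclic shape of length $L$ in which every pattern of
length $p+1$ has its expected frequency up to $o(1)$, and for which
$\sum|u_i|=n+o(n)$. Switching $o(n)$ label lengths between $\lambda$ and
$\lambda+1$ makes this sum exactly $n$. Fix this shape. To label $R$, cut $r$
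into pieces $u_i$ of the required lengths and add random teeth.

For the moment let $r$ be a uniformly random reduced word, and ignore the $O(1)$
short paths through the base point. By the choice of shape, the expected
frequencies of the legal labelings of a path with $t<p$ edges are equal up to
$o(1)$. The letters of $r$ form an exponentially mixing Markov chain. So when
letters and teeth are revealed in order, the conditional expectation of each
count is a martingale with $O(n)$ steps of size $O(1)$. By Azuma's inequality,
it deviates by a fixed multiple of $n$ with exponentially small probability.
Conditioning on $r$ being cyclically reduced at most doubles this probability.
Thus all but an exponentially small proportion of the words $r$ admit teeth for
which the frequencies are uniform up to a factor $1\pm\epsilon$. Their
denominators divide $2L$.
\end{proof}

We use both directions around $R$. Hence the marginal of $\mu_t$ on any subpath
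of $t'$ edges, read either way, is \emph{exactly} $\mu_{t'}$.

\subsection{Labeling the block}

We apply Lemma~\ref{lemma:extension} twice.

First let $J$ be the junction at a port $x$. Prescribe $\mu_t$ on each passage
with $t$ edges, and independent copies of $\mu_2$ on the crossings. These
prescriptions agree on overlaps. Two passages overlap in a path, because $J$ is
a tree. A passage contains at most one edge of the crossings, because those
edges have the color of $x$, and a passage using that color avoids $x$. So we
get a flat distribution $\mu_J$ with these marginals. By averaging, we make it
invariant under the flip.

Next let $S$ be a wall. Label its strands independently by $\mu_{p-1}$. Then
label its junctions independently, each by $\mu_J$ conditioned on the labels
already on its crossings. Call the resulting distribution $\mu_S$. It is flat,
since its density is the product of the densities on strands and junctions
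divided by those on crossings. The crossings of a junction lie on different
strands, so the marginal on each junction is $\mu_J$.

\begin{lemma}\label{lemma:block}
There is a flat distribution $\mu_B$ on $B$ whose marginal on every wall $S$ is
$\mu_S$.
\end{lemma}

\begin{proof}
Let $S\ne S'$ be walls. By Lemma~\ref{lemma:overlap}, a component of $S\cap S'$
with $t\ge1$ edges has distribution $\mu_t$ under both $\mu_S$ and $\mu_{S'}$.
Each of $\mu_S,\mu_{S'}$ is generated by independent choices, one for each
strand and junction. Edges more than $2p$ apart depend on disjoint sets of
choices, so the components are independent under both. Hence $\mu_S$ and
$\mu_{S'}$ agree on $S\cap S'$, and Lemma~\ref{lemma:extension} applies.
\end{proof}

\subsection{Necklaces}

Let $\Lambda$ be the dihedral group of order $2M$ acting on $\Z/M$, and let
$\sigma_i\in\Lambda$ be the reflection $x\mapsto i-x$. For distinct colors $i,j$
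the difference $i-j$ is prime to $M$, so $\sigma_i$ and $\sigma_j$ generate
$\Lambda$.

For a wall $S$, form the \emph{necklace} $A_S$ from $\Lambda\times S$ by
identifying $g\times J$ with $\sigma_ig\times J$ via the flip, for every
junction $J$ of $S$ whose port has color $i$. The $2M$ copies of a strand
overlap in crossings and close up into a circle with $2M(p-3)=L$ edges. We call
these circles the \emph{faces} of $A_S$. They are disjoint, and every other edge
lies in a junction.

Label $A_S$ at random as follows. For each face, choose independently one of its
$2L$ isomorphisms with $R$, called its \emph{reading}, and pull back the labels.
For each junction $J$ of $S$, choose an independent uniform integer $\xi_J$ in a
suitable range of size $n^{O(1)}$. Label each copy of $J$ in $A_S$ by a fixed
function of $\xi_J$ and of the labels on its crossings, chosen to realize the
conditional distribution of $\mu_J$. The sample space has size $n^{O(1)}$. Since
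$\mu_J$ is flip-invariant, every $g\times S$ has distribution $\mu_S$.

\subsection{Gluing}

Let $N=n^{O(1)}$ be a common multiple of $n^2$, the denominator of $\mu_B$, and
the sizes of these sample spaces. For each wall $S$, take labeled necklaces
$A_S(1),\dots,A_S(N)$, using each sample point equally often. For each
$g\in\Lambda$, take labeled blocks $B(g,1),\dots,B(g,N)$ with frequencies
$\mu_B$.

By Lemma~\ref{lemma:block}, for each $g$ and $S$ there is a permutation
$\pi_{g,S}$ of $\{1,\dots,N\}$ such that $g\times S\subset A_S(y)$ has the same
labels as the wall $S$ of $B(g,\pi_{g,S}(y))$, for every $y$. Make all these
identifications, and call the resulting graph $Y$.

Concretely, $Y$ is the union of the blocks with their junctions identified in
pairs by flips. Equivalently, it consists of copies of $B_1$ glued in pairs
along stars. The junctions of $Y$ are disjoint trees. All the edges at a vertex
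lie in one block, so the labeling is legal. Let $\Sigma$ be the result of
folding a component of $Y$. Each face of a necklace in that component tightens
to a face $r\to\Sigma$, so $\Sigma$ is a spine.

\begin{lemma}\label{lemma:group}
The group $\pi_1(Z)$ is isomorphic to a finite index subgroup of $W(\Gamma,Mp)$.
If $\lambda$ and $n$ are large, $\Sigma$ is $\eta$-thin.
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of the vertex sets of the copies of $B_1$.
Let $s_i$ act on $\Omega$ by moving along the edge of color $i$, except that it
exchanges each port of color $i$ with the port glued to it. This is an
involution without fixed points. If $ij$ is an edge of $\Gamma$, an orbit of
$\langle s_i,s_j\rangle$ consists of the $2M$ copies of one chord around one
necklace, so it has $2Mp$ elements. Thus $W(\Gamma,Mp)$ acts on $\Omega$, and
these dihedral subgroups act freely. Join each pair $\{v,s_iv\}$ by an edge, and
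fill each dihedral orbit with a disk. The fundamental group of a component of
this complex is a point stabilizer, which has finite index.

Its 1-skeleton consists of the copies of $B_1$, with a new edge between each
pair of glued ports. A new edge and the stars at its ends form a tree. These
trees are disjoint, and $Y$ is obtained by mapping each onto a single star. This
map is a homotopy equivalence, and after removing backtracks it takes the
boundaries of the disks to the faces of the necklaces. This proves the first
assertion.

The graph $Y$ has $n^{O(1)}$ vertices, of valence at most $2|\Gamma|$, and cores
have length at least $\lambda/2$. So $\Sigma$ has at most
$n^{O(1)}(2|\Gamma|+1)^{2t/\lambda}$ reduced paths of length $t$.
\end{proof}

\subsection{Convexity}

We now choose the permutations $\pi_{g,S}$. Put $K=\lceil\sqrt n\,\rceil$. Call
a reduced word \emph{suspect} if deleting $h$ letters from each end leaves the
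word of an occurrence. There are $O(n^2)$ suspect words.

Fix a suspect word and a vertex of a necklace. At most one reduced path of $K$
edges in $Y$ starts there and has this word, since each edge must carry the
prefix of the word still to be read. We \emph{trace} the path as follows,
keeping track of a current necklace.

If the current necklace has an edge at the current vertex with the required
prefix, take it. Otherwise the vertex lies in some $g\times(S\cap B_1)$, and the
block attached there contains all the edges of $Y$ at this vertex. \emph{Open}
that block, that is, look up its index and the indices of all necklaces attached
to it. If it has no edge with the required prefix, stop. If it has one, take it,
and pass to a necklace attached along a wall containing that edge.

\begin{lemma}\label{lemma:trace}
The permutations can be chosen so that no trace opens more than $1+\log^2n$
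distinct blocks.
\end{lemma}

\begin{proof}
Choose them independently and uniformly among those which match labels, and
reveal their values only as blocks are opened. When a trace opens a new block
from $g\times S$, that block is uniformly distributed among the unopened
$B(g,z)$ with the given labels on $S$. By flatness, the number of $B(g,z)$ with
these labels is at least a constant times $N\ge n^2$, and at most $K$ of them
have been opened. Also by flatness, only a proportion $O(\epsilon)$ of them have
an edge outside $S$ at the current vertex with the required prefix. So the trace
continues with conditional probability at most $1/2$.

Hence a given trace violates the bound with probability at most $2^{-\log^2n}$.
There are only $n^{O(1)}$ traces.
\end{proof}

\begin{lemma}\label{lemma:convex}
With this choice, $\Sigma$ is convex with overwhelming probability.
\end{lemma}

\begin{proof}
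Suppose a path in $\Sigma$ reads the word of an occurrence of length at least
$n^{3/4}$. It crosses $K$ consecutive cores, which give a reduced path $\gamma$
in $Y$ with suspect word. Trace $\gamma$. The junctions of $Y$ are disjoint
trees of diameter at most $4$, so at least $K/6$ of its edges lie on a face of
the necklace that is current when they are traversed.

Each letter in the core of such an edge receives two positions in $r$: one from
the occurrence, and one from the reading of the face. If these ever coincide,
then that face maps the occurrence onto our path, because $\Sigma$ is immersed
in $X$. Otherwise $r$ satisfies a list of conditions as in
Lemma~\ref{lemma:coincidence}(2), on at least $K\lambda/12$ positions. This list
is determined by the following data:
\begin{enumerate}
\item the starting point of the trace, the opened blocks, the indices of the
necklaces involved, and the readings of their faces;
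\item the edge taken and the necklace chosen at each step;
\item the lengths of the labels and cancellations along $\gamma$, and the
initial position and direction of the occurrence.
\end{enumerate}
By Lemma~\ref{lemma:trace} there are $n^{O(\log^2n)}$ possibilities for (1).
There are then at most $n^{O(1)}C^K$ for (2) and (3), where $C$ depends only on
$\Gamma$ and $h$. These data range over a set independent of $r$, and the
positions of the cores of $R$ are fixed. So the probability that $r$ satisfies
any such list is at most
$$n^{O(\log^2n)}\,C^K\,3^{-K\lambda/24},$$
which tends to $0$ if $\lambda$ is large.
\end{proof}

Lemmas~\ref{lemma:group} and~\ref{lemma:convex} prove
Proposition~\ref{proposition:existence}.

\subsection{Conclusion of the theorem}\label{subsection:conclusion}

It remains to prove Proposition~\ref{proposition:injective}.

Ollivier \cite[Theorem~2]{O} showed that at density $D'<1/2$, for each
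$\theta>0$, with overwhelming probability every reduced van Kampen diagram with
$\nu$ faces has boundary length at least $(1-2D'-\theta)\nu n$. His relators are
merely reduced. But with overwhelming probability ours can be sampled as a
subset of his at any density $D'>D$, and the inequality passes to
subpresentations. Such an inequality bounds the hyperbolicity constant by a
multiple of $n$ (this is how \cite[Corollary~4]{O} is deduced). We may therefore
fix $\kappa=\kappa(D)\ge1$ and assume that every word $w$ trivial in $G$ has
area at most $\kappa|w|/n$, and that geodesic triangles in the Cayley graph are
$\kappa n$-slim. Put $A=52\kappa^2$.

Consider a diagram with boundary $\gamma\beta^{-1}$, where $\gamma$ is read by a
reduced path in $\Sigma$ and $\beta$ is a reduced word. Call a face \emph{old}
if it carries $r_1$, and \emph{new} otherwise. Cutting the 1-skeleton at the
endpoints of $\gamma$ and at all vertices of valence at least $3$ divides it
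into \emph{arcs}. The diagram is \emph{admissible} if it is reduced, has between
$1$ and $A$ faces, has boundary length at most $An$, and no arc shared by
$\gamma$ and an old face has length $n^{3/4}$ or more.

\begin{lemma}\label{lemma:diagram}
If $\eta$ is small in terms of $D$, then with overwhelming probability the faces
of any admissible diagram have fewer edges on $\gamma$ than on $\beta$.
\end{lemma}

\begin{proof}
Only the endpoints of $\gamma$ can have valence $1$, so by Euler's formula the
number of arcs is bounded. Suppose there are $\nu$ new faces. Among the edges
with a new face on one side, let $e_1$ have a new face on the other side, let
$e_2$ have an old face or $\gamma$, and let $e_3$ have $\beta$. Thus
$2e_1+e_2+e_3=\nu n$. Fix $D<D'<1/2$. We claim that
\begin{equation}\label{equation:count}
e_1+e_2\le D'\nu n.
\end{equation}

Condition on $r$, and hence on $\Sigma$. The \emph{type} of a diagram consists
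of its underlying complex, the word $\gamma$, the base point and orientation of
each face, the set of old faces, and the partition of the new faces according to
the relator they carry. By thinness there are at most $n^{O(1)}e^{\eta(A+1)n}$
types.

Fix a type. Number its new relators so that their multiplicities satisfy
$m_1\ge\dots\ge m_t$, and put $m_{t+1}=0$. Order their letters by relator and
then by position. An edge counted by $e_1$ identifies two of these letters up to
sign, and they are distinct because the diagram is reduced; \emph{mark} the
later one. An edge counted by $e_2$ prescribes one letter; mark it. If $c_i$
letters of the $i$th relator are marked, then $e_1+e_2\le\sum m_ic_i$.

Every marked letter is determined by the type and by earlier letters. By
Lemma~\ref{lemma:coincidence}(1), the first $i$ relators can be chosen from
$r_2,\dots,r_\ell$ with probability at most
$2^i(2k-1)^{iDn-(c_1+\dots+c_i)}$. Take $\eta(A+1)<(D'-D)\log3$. Then with
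overwhelming probability every type that occurs has $c_1+\dots+c_i\le iD'n$ for
all $i$. Hence
$$\sum_i m_ic_i=\sum_i(m_i-m_{i+1})(c_1+\dots+c_i)\le D'n\sum_i m_i,$$
which proves \eqref{equation:count}. It follows that
$e_3-e_2\ge(1-2D')\nu n$.

By admissibility and Lemma~\ref{lemma:coincidence}, an old face has only
$O(n^{3/4})$ edges on $\gamma$ or on old faces. So it has fewer edges on
$\gamma$ than on $\beta$ and the new faces together. Summing, the number of face
edges on $\gamma$ is at most $e_2$ plus the number of old face edges on $\beta$,
and is smaller if there is an old face. Finally $e_2\le e_3$, strictly if there
is a new face.
\end{proof}

Let $\phi$ be the natural map from the 1-skeleton of the universal cover of $Z$
to the Cayley graph of $G$. We show that $\phi$ preserves the distance between
vertices $x,y$ with $d(x,y)\le13\kappa n$.

Let $\gamma$ be a geodesic from $x$ to $y$, and let $\beta$ be a geodesic from
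$\phi(x)$ to $\phi(y)$. A minimal diagram for $\gamma\beta^{-1}$ has at most
$26\kappa^2$ faces. If an old face shares an arc of length at least $n^{3/4}$
with $\gamma$, then by convexity we can push $\gamma$ across the corresponding
disk and tighten it. This fixes $x$ and $y$, lowers the area of
$\gamma\beta^{-1}$, and lengthens $\gamma$ by at most $n$. Repeating, we reach a
reduced path $\gamma$ from $x$ to $y$ whose minimal diagram is admissible or has
no faces.

No edge of this diagram is traversed twice by $\gamma$. Such an edge would cut
off an admissible diagram with $\beta$ empty, contrary to
Lemma~\ref{lemma:diagram}. So each edge of $\gamma$ lies on a face or on
$\beta$, and the lemma gives $d(x,y)\le|\gamma|\le|\beta|$, as required.

Thus $\phi$ sends geodesics to $12\kappa n$-local geodesics. In a space with
$\delta$-slim triangles, a $12\delta$-local geodesic is a
$(2,2\delta)$-quasigeodesic \cite[III.H.1.13]{BH}. Hence for all vertices $x,y$,
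$$d(\phi(x),\phi(y))\ge\tfrac12\,d(x,y)-2\kappa n.$$
If $\phi(x)=\phi(y)$, then $d(x,y)\le4\kappa n$, and so $x=y$. Therefore $\phi$
is an injective, equivariant quasi-isometric embedding, and $\pi_1(Z)\to G$ is
injective with quasiconvex image. This proves
Proposition~\ref{proposition:injective}, and with it the Graph Theorem and the
Superideal Simplex and Cube Theorems.

\end{document}
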